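\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the bilateral $q$-Selberg summation\\ of Ito and Forrester}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ito and Forrester evaluated a linear combination of $n+1$ bilateral Jackson integrals of Selberg type as an infinite product. We give a short, self-contained proof of their formula, valid on its whole domain of convergence. Ismail's argument reduces the formula to its truncated case. There a first order $q$-difference equation is read off from a polynomial in one variable, and the remaining constant is supplied by a single term of the series. Regularization, spaces of theta functions, dual integrals and shifted symmetric polynomials are not needed, and no summation formula is assumed.
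\end{abstract}

{\scriptsize 2020 {\it Mathematics Subject Classification.} Primary 33D15, 33D67; Secondary 39A13}

{\scriptsize {\it Keywords.} $q$-Selberg integral; bilateral Jackson integral; Ismail's argument; summation by parts}

\section{Introduction}
In 1944 Selberg \cite{Se44} found the evaluation
\begin{align*}
&\frac1{n!}\int_{[0,1]^n}\prod_{j=1}^n z_j^{\alpha-1}(1-z_j)^{\beta-1}
\prod_{1\le j<k\le n}|z_j-z_k|^{2\tau}\,dz_1\cdots dz_n\\
&\qquad=\prod_{k=1}^n\frac{\Gamma(\alpha+(k-1)\tau)\Gamma(\beta+(k-1)\tau)\Gamma(k\tau)}
{\Gamma(\alpha+\beta+(n+k-2)\tau)\Gamma(\tau)}.
\end{align*}
Among the $q$-analogues conjectured by Askey \cite{As80} there is one in which both endpoints of integration are free. It was established by Evans, and in the notation of Section \ref{sec:def} it takes the following form.

\begin{prop}[{\cite[Theorem 1]{Ev94}}]\label{prop:AE}
Let $t=q^\tau$ with $\tau$ a positive integer. Then
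\begin{align*}
&\frac1{n!}\int_{a_1}^{a_2}\!\!\cdots\!\int_{a_1}^{a_2}
\prod_{j=1}^n z_j^{(n-1)\tau}\frac{(qz_j/a_1)_\infty(qz_j/a_2)_\infty}{(b_1z_j)_\infty(b_2z_j)_\infty}
\prod_{1\le j<k\le n}(z_j/z_k)_\tau(z_k/z_j)_\tau\,d_qz_1\cdots d_qz_n\\
&\qquad=(1-q)^n\prod_{k=1}^n
\frac{(q)_\infty(t)_\infty(a_1a_2b_1b_2t^{n+k-2})_\infty\,(a_1a_2t^{k-1})^{(n-k)\tau}a_2\theta(a_1/a_2)}
{(t^k)_\infty\prod_{l,m=1}^2(a_lb_mt^{k-1})_\infty}.
\end{align*}
\end{prop}

Tarasov and Varchenko \cite[Theorem (E.10)]{TV97} and Stokman \cite[Corollary 7.6]{St00} removed the integrality of $\tau$. The left-hand side then becomes a combination of $n+1$ unilateral series, which they obtained by residue calculus from previously evaluated contour integrals. Ito and Forrester \cite[Theorem 4.1]{IF17} extended this to a bilateral formula with two more parameters, restated below as Theorem \ref{thm:main}. Our purpose is to give a simpler proof of that theorem.

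The proof in \cite{IF17} has two halves. In the first, the Jackson integrals are regularized to symmetric holomorphic functions, the apparent poles of their linear combination are shown to cancel, and the result is located in an $n$-dimensional space of theta functions. This leaves a constant, which is attached to a point where the original series is singular. In the second half a dual Jackson integral is introduced to represent the constant. Its $q$-difference equations in four parameters are derived with the shifted symmetric polynomials of Knop and Sahi, and are solved by an asymptotic analysis.

Later work on neighbouring formulae also relies on multivariable machinery. Ito and Noumi \cite{IN18} obtained connection and determinant formulae for a larger class of Jackson integrals from elliptic interpolation functions. A generalization of the unilateral formula is proved in \cite{IF26} by means of interpolation polynomials of type $BC$ and a summation of van Diejen. Schlosser \cite{Sc26} reproved Aomoto's bilateral formula \cite{Ao98}, which has one pair $a_1,b_1$ in place of two, starting from a summation of Rains for skew Macdonald polynomials.

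The present proof has three steps.
\begin{enumerate}
\item[(1)] For the truncated (unilateral) sum, the average of $\prod_j(y-z_j)$ is an eigenfunction of a bidiagonal operator in the single variable $y$. This gives a $q$-difference equation in $b_1$.
\item[(2)] That equation determines the truncated sum up to a factor independent of $b_1$. At $a_1b_1t^{n-1}=1$ exactly one term of the sum has a pole, and this term gives the factor.
\item[(3)] The bilateral sum is holomorphic at $a_1^{-1}=a_2^{-1}=0$, so it is determined by its truncations.
\end{enumerate}
Steps (1) and (2) prove the formula of Tarasov--Varchenko and Stokman directly, without contour integrals. None of the results cited in this paper is used in the proof.

Several of the ideas are borrowed. Step (3) is the argument by which Ismail \cite{Is77} proved Ramanujan's ${}_1\psi_1$ summation; for multiple series compare \cite{Mi86,Ka98}. Obtaining recurrences through integration by parts is Aomoto's method \cite{Ao87}, which is also used in \cite{IF17}, and it was Aomoto who found that the Selberg average of $\prod_j(y-z_j)$ is a Jacobi polynomial. The cancellation of boundary terms in step (1) is the mechanism behind the symmetry of Stokman's big $q$-Jacobi operator \cite{St97}, and the identity (\ref{eq:lagrange}) is an elementary relative of Mimachi's duality \cite{Mim01}. Fixing a constant at a pole goes back to Selberg's own proof.

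Section \ref{sec:def} contains the definitions. In Section \ref{sec:main} we state the theorem and carry out steps (2) and (3). Step (1) is done in the Appendix.

\section{Definition of the Jackson integral of Selberg type}\label{sec:def}
Let $0<q<1$. We write $(u)_\infty=\prod_{m\ge0}(1-q^mu)$, $(u)_N=(u)_\infty/(q^Nu)_\infty$ and $\theta(u)=(u)_\infty(q/u)_\infty$, so that
\begin{equation}\label{eq:theta}
\theta(qu)=\theta(1/u)=-\theta(u)/u .
\end{equation}
The integral in Proposition \ref{prop:AE} is $\int_a^bf(z)\,d_qz=(1-q)\sum_{m\ge0}q^m\big(bf(bq^m)-af(aq^m)\big)$.

Let $a_1,a_2,b_1,b_2$ and $t=q^\tau$ be nonzero complex numbers such that
\begin{equation}\label{eq:conv}
|qt^{2k-2}|<1\quad\mbox{and}\quad |qa_1^{-1}a_2^{-1}|<|b_1b_2t^{2k-2}|\qquad(k=1,\ldots,n),
\end{equation}
and put
\[
w(y):=\frac{(qy/a_1)_\infty(qy/a_2)_\infty}{(b_1y)_\infty(b_2y)_\infty},\qquad
g(u):=(1-u)\frac{(qu/t)_\infty}{(tu)_\infty}.
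\]
The integrand denoted by $\Phi(z)\Delta(z)$ in \cite[Section 4.1]{IF17} is
\[
\Psi(z):=\prod_{j=1}^nz_j^{1+2(n-j)\tau}w(z_j)\prod_{1\le j<k\le n}g(z_k/z_j),
\]
and the {\it Jackson integral of Selberg type} at $\xi\in(\mathbb C^*)^n$ is
\[
J(\xi):=(1-q)^n\sum_{\nu\in\mathbb Z^n}\Psi(\xi q^\nu),\qquad
\xi q^\nu:=(\xi_1q^{\nu_1},\ldots,\xi_nq^{\nu_n}).
\]
Here a value of each $\xi_j^{2\tau}$ is fixed, and $(\xi_jq^m)^{2\tau}=\xi_j^{2\tau}t^{2m}$. For $x_1,x_2\in\mathbb C^*$ we use the points
\[
\zeta_i:=(x_1,x_1t,\ldots,x_1t^{i-1},\ x_2,x_2t,\ldots,x_2t^{n-i-1})\qquad(i=0,1,\ldots,n).
\]
We call the first $i$ and the last $n-i$ coordinates the two {\it blocks}, and we set $X:=x_2/x_1$. So that no denominator in Theorem \ref{thm:main} vanishes, we assume
\begin{equation}\label{eq:reg}
(t^k)_\infty\ne0,\quad \theta(X^{\pm1}t^{k-1})\neq0,\quad\theta(x_lb_mt^{k-1})\ne0
\qquad(1\le k\le n;\ l,m=1,2).
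\end{equation}

Each term $\Psi(\zeta_iq^\nu)$ is read as an analytic function of the parameters, including $t$. For $m<0$ the function $g(tq^m)$ vanishes identically in $t$. Hence $J(\zeta_i)$ is a sum over the {\it ordered} indices, by which we mean those with
\begin{equation}\label{eq:ordered}
\nu_1\le\cdots\le\nu_i\quad\mbox{and}\quad\nu_{i+1}\le\cdots\le\nu_n .
\end{equation}
For these indices every factor of $\Psi(\zeta_iq^\nu)$ is finite, by (\ref{eq:reg}). When $\tau$ is a positive integer this reading agrees with \cite[Remark 4.7]{IF17}, where $J(\zeta_i)$ is understood by continuity in $\tau$.

\section{The bilateral summation formula}\label{sec:main}
\subsection{Statement and convergence}

\begin{thm}[Ito--Forrester]\label{thm:main}
Under the conditions {\rm(\ref{eq:conv})} and {\rm(\ref{eq:reg})},
\begin{equation}\label{eq:main}
\begin{split}
&\sum_{i=0}^nJ(\zeta_i)
\prod_{j=1}^i\frac{(x_1t^{j-1})^{-1-2(n-j)\tau}}{\theta(x_2x_1^{-1}t^{1-j})}
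\prod_{k=1}^{n-i}\frac{(x_2t^{k-1})^{-1-2(n-i-k)\tau}}{\theta(x_1x_2^{-1}t^{i-k+1})}\\
&\qquad=C_0\prod_{k=1}^n\frac{\theta(x_1x_2b_1b_2t^{n+k-2})}{\prod_{l,m=1}^2\theta(x_lb_mt^{k-1})},
\end{split}
\end{equation}
where
\[
C_0=(1-q)^n\prod_{k=1}^n
\frac{(q)_\infty(t)_\infty\prod_{l,m=1}^2(qa_l^{-1}b_m^{-1}t^{1-k})_\infty}
{(t^k)_\infty(qa_1^{-1}a_2^{-1}b_1^{-1}b_2^{-1}t^{2-n-k})_\infty}.
\]
\end{thm}

The proof is completed in Section \ref{subsec:ismail}. The complex powers in (\ref{eq:main}) cancel against those in $\Psi$, and the left-hand side is $(1-q)^n\sum_{i=0}^n\sum_\nu W_i(\nu)$, where
\begin{align}
W_i(\nu)&:=\frac1{\Theta_i}\prod_{j=1}^n\big(qt^{2(n-j)}\big)^{\nu_j}w(z_j)
\prod_{1\le j<k\le n}g(z_k/z_j),\label{eq:W}\\
\Theta_i&:=\prod_{j=1}^i\theta(Xt^{1-j})\prod_{k=1}^{n-i}\theta(X^{-1}t^{i-k+1}).\label{eq:Theta}
\end{align}
In any expression containing $W_i(\nu)$, the letter $z$ stands for $\zeta_iq^\nu$.

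From the definition of $g$ and (\ref{eq:theta}) we have
\[
g(u)=\rho(u)g(1/u),\quad\mbox{where}\quad
\rho(u):=\frac{\theta(tu^{-1})}{t\,\theta(t^{-1}u^{-1})}=t^2\rho(u/q).
\]
Since $g(0)=1$, it follows that, locally uniformly in $u,t$ with $\theta(tu)\ne0$,
\begin{equation}\label{eq:glimit}
\lim_{m\to+\infty}t^{2m}g(uq^{-m})=\rho(u).
\end{equation}

\begin{lem}\label{lem:conv}
Let $\nu$ be ordered. List its entries from largest to smallest, and let $m_j\in\{0,\ldots,n-1\}$ be the number of entries listed before $\nu_j$. Then
\begin{equation}\label{eq:bound}
|W_i(\nu)|\le M\prod_{j=1}^n|qt^{2m_j}|^{\nu_j}\,|w(z_j)|,
\end{equation}
where $M$ depends only on $x_1,x_2,t$ and is locally bounded. The left-hand side of {\rm(\ref{eq:main})} converges absolutely and is holomorphic in $(a_1^{-1},a_2^{-1},t)$ wherever {\rm(\ref{eq:conv})} and {\rm(\ref{eq:reg})} hold, the values $a_l^{-1}=0$ included.
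\end{lem}
\noindent{\bf Proof.}
For $j<k$ we have $|g(z_k/z_j)|\le{\rm const}\cdot|t|^{2\min(0,\nu_k-\nu_j)}$. Indeed, for $\nu_k\ge\nu_j$ this holds because $g(0)=1$. Otherwise $j$ and $k$ lie in different blocks, and (\ref{eq:glimit}) applies. Now (\ref{eq:bound}) follows from
\[
\sum_j(n-j)\nu_j+\sum_{j<k}\min(0,\nu_k-\nu_j)=\sum_{j<k}\min(\nu_j,\nu_k)=\sum_jm_j\nu_j .
\]
Next, $w(0)=1$, and
\[
\frac{w(y/q)}{w(y)}=\frac{(1-y/a_1)(1-y/a_2)}{(1-b_1y/q)(1-b_2y/q)}
\longrightarrow\frac{q^2a_1^{-1}a_2^{-1}}{b_1b_2}\qquad(y\to\infty).
\]
So by (\ref{eq:conv}) the $j$th factor in (\ref{eq:bound}) is $O(\kappa^{|\nu_j|})$ for some $\kappa<1$, locally uniformly in $(a_1^{-1},a_2^{-1},t)$. $\square$

\subsection{Evaluation of the truncated sum}\label{subsec:trunc}
In this subsection and in the Appendix we take $x_1=a_1$ and $x_2=a_2$. We keep (\ref{eq:reg}) and the first inequality of (\ref{eq:conv}), and we also assume
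\begin{equation}\label{eq:generic}
t^k\notin q^{\mathbb Z}\qquad(k=1,\ldots,n).
\end{equation}
Since $w(a_lq^m)=0$ for $m<0$, the summand $W_i(\nu)$ vanishes unless $\nu$ is ordered and all $\nu_j\ge0$. We regard
\[
S(b_1):=\sum_{i=0}^n\ \sum_{\nu_1,\ldots,\nu_n\ge0}W_i(\nu)
\]
as a function of $b_1$. By (\ref{eq:bound}) it converges without the second inequality of (\ref{eq:conv}), and it is holomorphic at $b_1=0$.

\begin{prop}[Tarasov--Varchenko, Stokman]\label{prop:trunc}
We have $S(b_1)=R(b_1)$, where
\[
R(b_1):=\prod_{k=1}^n\frac{(q)_\infty(t)_\infty(a_1a_2b_1b_2t^{n+k-2})_\infty}
{(t^k)_\infty\prod_{l,m=1}^2(a_lb_mt^{k-1})_\infty}.
\]
\end{prop}

\begin{remark}\label{rem:special}
Writing each theta function on the right of (\ref{eq:main}) as $(u)_\infty(q/u)_\infty$, we see that this is the case $x_1=a_1$, $x_2=a_2$ of (\ref{eq:main}), divided by $(1-q)^n$.
\end{remark}

The proposition rests on the following $q$-difference equation, which is proved in the Appendix.

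\begin{lem}\label{lem:rec}
The truncated sum satisfies
\begin{equation}\label{eq:rec}
S(b_1)=S(qb_1)\prod_{k=1}^n\frac{1-a_1a_2b_1b_2t^{n+k-2}}{(1-a_1b_1t^{k-1})(1-a_2b_1t^{k-1})}.
\end{equation}
\end{lem}

\noindent{\bf Proof of Proposition \ref{prop:trunc}.}
Iterating (\ref{eq:rec}) and using $S(q^Nb_1)\to S(0)$, we get $S(b_1)=KR(b_1)$ with $K=S(0)/R(0)$. To find $K$ we let $b_1$ tend to $b_*:=a_1^{-1}t^{1-n}$.

The coordinates $z_j$ have the form $a_lt^{k-1}q^{\nu_j}$ with $1\le k\le n$ and $\nu_j\ge0$. By (\ref{eq:reg}) and (\ref{eq:generic}), the only such number with $(b_*z_j)_\infty=0$ is the one with $l=1$, $k=n$, $\nu_j=0$. It occurs only for $i=j=n$, and then (\ref{eq:ordered}) forces $\nu=0$. In all other terms the factors $w(z_j)$ are uniformly bounded for $b_1$ near $b_*$. Hence, by (\ref{eq:bound}), $S(b_1)-W_n(0)$ stays bounded as $b_1\to b_*$.

The product of the factors $g$ in $W_n(0)$ telescopes:
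\[
\prod_{d=1}^{k-1}g(t^d)=\prod_{d=1}^{k-1}\frac{(t^d)_\infty(qt^{d-1})_\infty}{(t^{d+1})_\infty(qt^d)_\infty}
=\frac{(t)_\infty(q)_\infty}{(t^k)_\infty(qt^{k-1})_\infty}.
\]
Multiplying by $w(a_1t^{k-1})/\theta(a_2t^{1-k}/a_1)$ and taking the product over $k$, we obtain
\[
W_n(0)=\prod_{k=1}^n\frac{(q)_\infty(t)_\infty}
{(t^k)_\infty(a_2t^{1-k}/a_1)_\infty(a_1b_1t^{k-1})_\infty(a_1b_2t^{k-1})_\infty}.
\]
This has a pole at $b_1=b_*$, so $S(b_1)/W_n(0)\to1$. Moreover
\[
\frac{R(b_1)}{W_n(0)}
=\prod_{k=1}^n\frac{(a_1a_2b_1b_2t^{n+k-2})_\infty(a_2t^{1-k}/a_1)_\infty}{(a_2b_2t^{k-1})_\infty(a_2b_1t^{k-1})_\infty}
\longrightarrow\prod_{k=1}^n\frac{(a_2t^{1-k}/a_1)_\infty}{(a_2t^{k-n}/a_1)_\infty}=1 .
\]
Therefore $K=1$. $\square$

\subsection{Analytic continuation and the proof of the main theorem}\label{subsec:ismail}
\noindent{\bf Proof of Theorem \ref{thm:main}.}
We first check that the truth of (\ref{eq:main}) is unaffected by the shifts $x_1\to qx_1$ and $x_2\to qx_2$. The sums $J(\zeta_i)$ do not change. By (\ref{eq:theta}), the coefficient of $J(\zeta_i)$ is multiplied respectively by
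\begin{align*}
\prod_{j=1}^i\big(-X^{-1}t^{3j-2n-1}\big)\prod_{k=1}^{n-i}\big(-X^{-1}t^{i-k+1}\big)&=(-X)^{-n}t^{-\binom n2},\\
\prod_{j=1}^i\big(-Xt^{1-j}\big)\prod_{k=1}^{n-i}\big(-Xt^{3k+i-2n-1}\big)&=(-X)^{n}t^{-\binom n2}.
\end{align*}
The right-hand side is multiplied by $\prod_{k=1}^n(-X^{\mp1}t^{k-n})$, which is the same factor in each case.

Now fix $x_1,x_2,b_1,b_2,t$, and suppose that (\ref{eq:generic}) holds. Note that (\ref{eq:reg}) does not involve $a_1,a_2$ and is preserved by the above shifts. The second inequality of (\ref{eq:conv}) defines a domain $D\subset\mathbb C^2$ for $(a_1^{-1},a_2^{-1})$, which is star-shaped about the origin. The left-hand side of (\ref{eq:main}) is holomorphic on $D$ by Lemma \ref{lem:conv}. So is the right-hand side, because $|qa_1^{-1}a_2^{-1}b_1^{-1}b_2^{-1}t^{2-n-k}|<1$ on $D$.

If $a_1=x_1q^{-N_1}$ and $a_2=x_2q^{-N_2}$ with large integers $N_1,N_2$, we may shift $(x_1,x_2)$ to $(a_1,a_2)$, and then (\ref{eq:main}) holds by Proposition \ref{prop:trunc} and Remark \ref{rem:special}. Thus the two sides agree at all the points $(q^{N_1}/x_1,\,q^{N_2}/x_2)$ of a small bidisc about the origin. The identity theorem, applied to one variable at a time, shows that they agree on this bidisc, and hence on $D$.

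Finally, (\ref{eq:generic}) excludes only a discrete set of $t\in\mathbb C^*$. Both sides are continuous in $t$ by Lemma \ref{lem:conv}, so this assumption can be dropped. In particular, positive integers $\tau$ are covered. $\square$

\appendix
\section{Appendix -- The $q$-difference equation with respect to $b_1$}
We prove Lemma \ref{lem:rec}, keeping the assumptions of Section \ref{subsec:trunc}. Put
\[
Q(y):=\prod_{j=1}^n(y-z_j),\qquad
P(y):=\sum_{i=0}^n\ \sum_{\nu_1,\ldots,\nu_n\ge0}W_i(\nu)\,Q(y).
\]
The series converges absolutely because the $z_j$ are bounded. The coefficient of $y^n$ in the polynomial $P$ is $S(b_1)$. The shift $b_1\to qb_1$ multiplies $w(y)$ by $1-b_1y$, so $b_1^nP(1/b_1)=S(qb_1)$. It is therefore enough to determine $P$ up to a scalar.

For this we set $A(y):=(1-y/a_1)(1-y/a_2)$ and $B(y):=(1-b_1y)(1-b_2y)$, and use the operator
\[
(Lf)(y):=\frac{B(y)\big(f(ty)-f(y)\big)+tA(y)\big(f(y/t)-f(y)\big)}{y^2}.
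\]
This is the classical difference operator of the big $q$-Jacobi polynomials, with base $t$. We need only the following property.

\begin{lem}\label{lem:bidiag}
Let $\phi_r(y):=\prod_{k=0}^{r-1}(1-b_1t^ky)$. Then $L\phi_r=\lambda_r\phi_r-\gamma_r\phi_{r-1}$ for $r\ge0$, where $\phi_{-1}:=0$ and
\[
\lambda_r=(1-t^r)\Big(\frac{t^{1-r}}{a_1a_2}-b_1b_2\Big),\qquad
\gamma_r=\frac{(1-t^r)(1-a_1b_1t^{r-1})(1-a_2b_1t^{r-1})}{a_1a_2t^{r-1}}.
\]
\end{lem}
\noindent{\bf Proof.}
The case $r=0$ is clear. For $r\ge1$ we have
\begin{align*}
(1-b_1y)\big(\phi_r(ty)-\phi_r(y)\big)&=b_1y(1-t^r)\phi_r(y),\\
t\big(\phi_r(y/t)-\phi_r(y)\big)&=-b_1y(1-t^r)\phi_{r-1}(y),
\end{align*}
and so
\[
\frac{(L\phi_r)(y)}{\phi_{r-1}(y)}=b_1(1-t^r)\,\frac{(1-b_2y)(1-b_1t^{r-1}y)-A(y)}{y}.
\]
This is a polynomial of degree at most one. Its coefficient of $y$ is $-b_1t^{r-1}\lambda_r$ and its value at $y=b_1^{-1}t^{1-r}$ is $-\gamma_r$. Hence it equals $\lambda_r(1-b_1t^{r-1}y)-\gamma_r$. $\square$

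\begin{lem}\label{lem:eigen}
$LP=\lambda_nP$.
\end{lem}
\noindent{\bf Proof.}
We write $(L-\lambda_n)P$ as a telescoping sum and show that its boundary terms cancel in pairs. By (\ref{eq:reg}) and (\ref{eq:generic}), at every point of the lattices $\zeta_iq^{\mathbb Z^n}$ the coordinates are distinct and all factors of (\ref{eq:W}) are finite. Put $Q_j(y):=Q(y)/(y-z_j)$ and
\[
F_j:=\frac{B(z_j)}{z_j}\prod_{k\ne j}\frac{z_k-tz_j}{z_k-z_j},\qquad
G_j:=\frac{A(z_j)}{z_j}\prod_{k\ne j}\frac{z_k-z_j/t}{z_k-z_j}.
\]
Then
\begin{equation}\label{eq:lagrange}
(L-\lambda_n)Q=(t-1)\sum_{j=1}^n(F_j-G_j)\,Q_j .
\end{equation}
Indeed, both sides are polynomials in $y$ of degree less than $n$, by Lemma \ref{lem:bidiag}, and they agree at $y=z_1,\ldots,z_n$ by the definition of $L$.

\smallskip
{\it Telescoping.} The definitions of $w$ and $g$ give
\[
B(y)w(y)=A(qy)w(qy),\qquad\frac{1-tu}{1-u}\,g(u)=\frac{1-qu/t}{1-qu}\,g(qu).
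\]
We apply these with $y=z_j$, with $u=z_j/z_k$ for $k<j$, and with $u=z_k/(qz_j)$ for $k>j$. The factor $1/z_j$ leaves an extra $q$, and each $k>j$ leaves an extra $t^2$. These are absorbed by $(qt^{2(n-j)})^{\nu_j}$, and we obtain
\begin{equation}\label{eq:pearson}
(W_iF_j)(\nu)=(W_iG_j)(\nu+e_j)\qquad(\nu\in\mathbb Z^n),
\end{equation}
where $e_j$ is the $j$th unit vector. In particular $W_iG_j=0$ at $\nu_j=0$, since $W_i=0$ at $\nu_j=-1$.

Multiply (\ref{eq:lagrange}) by $W_i(\nu)$ and sum over $i$ and over $0\le\nu_1,\ldots,\nu_n<N$. As $Q_j$ does not depend on $\nu_j$, the $j$th term telescopes in $\nu_j$ by (\ref{eq:pearson}). Thus
\begin{equation}\label{eq:boundary}
(L-\lambda_n)P=(t-1)\lim_{N\to\infty}\sum_{i=0}^n\sum_{j=1}^n\
\sum_{\substack{\nu_j=N\\ 0\le\nu_k<N\ (k\ne j)}}W_i(\nu)\,G_jQ_j .
\end{equation}
In these sums $\nu_j$ is the largest entry of $\nu$. So (\ref{eq:bound}) holds with $m_j=0$ and gives
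\[
|W_i(\nu)/z_j|\le{\rm const}\cdot\prod_{k\ne j}\kappa^{\nu_k},\qquad\kappa:=\max(q,|qt^{2n-2}|)<1 .
\]
For fixed $y$ the factor $Q_j$ is bounded. So is $z_jG_j$, because each ratio $z_j/z_k$ stays in a fixed set $cq^{\mathbb Z}$ not containing $1$. By dominated convergence we may take the limit in (\ref{eq:boundary}) with the $\nu_k$ $(k\ne j)$ fixed, and then $z_jG_j\to1$.

\smallskip
{\it Cancellation.} By (\ref{eq:ordered}), a pair $(i,j)$ contributes to (\ref{eq:boundary}) only if $j$ is the last index of a block. These pairs are $(i,i)$ and $(i-1,n)$ for $i=1,\ldots,n$. We show that $(i,i)$ cancels $(i-1,n)$.

Deleting the $i$th coordinate of $\zeta_i$ and deleting the $n$th coordinate of $\zeta_{i-1}$ give the same point $\zeta'\in(\mathbb C^*)^{n-1}$. Fix the remaining indices $\mu=(\mu_1,\ldots,\mu_{n-1})$, and put $z'=\zeta'q^\mu$ and
\[
V:=\prod_{k=1}^{n-1}\big(qt^{2(n-k)}\big)^{\mu_k}w(z_k')\prod_{1\le k<l\le n-1}g(z_l'/z_k').
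\]
For both pairs $Q_j=\prod_k(y-z'_k)$. For the pair $(i-1,n)$ we have $z_n=a_2t^{n-i}q^N$, and $w(0)=g(0)=1$ gives
\begin{equation}\label{eq:lim1}
\frac{W_{i-1}(\nu)}{z_n}\longrightarrow\frac{V}{a_2t^{n-i}\,\Theta_{i-1}}.
\end{equation}
For the pair $(i,i)$ we have $z_i=a_1t^{i-1}q^N$, and (\ref{eq:glimit}) gives
\begin{align}
\frac{W_i(\nu)}{z_i}
&=\frac{V\,w(z_i)}{a_1t^{i-1}\Theta_i}\prod_{k=1}^{i-1}g(z_i/z'_k)\prod_{k=i}^{n-1}t^{2(N-\mu_k)}g(z'_k/z_i)\nonumber\\
&\longrightarrow\frac{V}{a_1t^{i-1}\Theta_i}\prod_{l=1}^{n-i}\rho(Xt^{l-i})
=\frac{V}{a_1t^{n-1}\Theta_i}\prod_{l=1}^{n-i}\frac{\theta(X^{-1}t^{i-l+1})}{\theta(X^{-1}t^{i-l-1})}.\label{eq:lim2}
\end{align}
By (\ref{eq:Theta}) and (\ref{eq:theta}), with $X=a_2/a_1$, the last expression equals
\[
\frac{V}{a_1t^{n-1}\Theta_{i-1}}\,\frac{\theta(X^{-1}t^{i-1})}{\theta(Xt^{1-i})}
=-\frac{V}{a_2t^{n-i}\,\Theta_{i-1}}.
\]
So the limits (\ref{eq:lim1}) and (\ref{eq:lim2}) cancel, and the right-hand side of (\ref{eq:boundary}) is zero. $\square$

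\medskip
\noindent{\bf Proof of Lemma \ref{lem:rec}.}
Expand $P=\sum_{r=0}^nc_r\phi_r$. The value at $y=1/b_1$ and the coefficient of $y^n$ give
\begin{equation}\label{eq:ends}
S(qb_1)=b_1^nc_0,\qquad S(b_1)=(-b_1)^nt^{\binom n2}c_n .
\end{equation}
By Lemmas \ref{lem:bidiag} and \ref{lem:eigen} we have $\gamma_rc_r=(\lambda_{r-1}-\lambda_n)c_{r-1}$, that is,
\[
c_r=-t^{r-n}\,\frac{1-t^{n-r+1}}{1-t^r}\cdot
\frac{1-a_1a_2b_1b_2t^{n+r-2}}{(1-a_1b_1t^{r-1})(1-a_2b_1t^{r-1})}\;c_{r-1}\qquad(r=1,\ldots,n).
\]
The factors $-t^{r-n}(1-t^{n-r+1})/(1-t^r)$ have product $(-1)^nt^{-\binom n2}$. Combining these $n$ relations with (\ref{eq:ends}) yields (\ref{eq:rec}). $\square$

\end{document}
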